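\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\def\bfZ{{\bf Z}}
\def\bfR{{\bf R}}
\def\bfC{{\bf C}}
\def\calI{{\mathcal I}}
\def\calM{{\mathcal M}}
\def\calO{{\mathcal O}}
\def\calX{{\mathcal X}}
\def\calY{{\mathcal Y}}
\def\tB{{\widetilde B}}
\def\tX{{\widetilde X}}
\def\tf{{\widetilde f}}
\def\pr{{\rm pr}}
\def\St{{\rm St}}
\def\Spec{{\rm Spec}}
\def\into{\hookrightarrow}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{ques}[theor]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exam}[theor]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Semistable reduction preserving the semistable locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2018 Adiprasito, Liu and Temkin proved the semistable reduction conjecture of Abramovich and Karu in characteristic zero. Their construction blows up and ramifies the base even at points over which the family is already semistable. We prove the strong form of the theorem: nothing has to be changed over the locus where the family is strictly semistable. In particular, every proper strictly semistable family of varieties of characteristic zero has a semistable compactification over a Deligne--Mumford stack. We also determine which primes must divide the orders of the roots extracted on the base. For a weakly semistable family, iterated square roots suffice. Examples show that neither strictness nor the roots can be dropped, and that the number of blow ups cannot be bounded in terms of the dimensions.
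\end{abstract}

\maketitle

\section{Introduction}

\subsection{The strong semistable reduction problem}
Resolution of singularities is most useful in its strong form, which leaves alone the locus where the scheme is regular and a given divisor is snc \cite{Szabo}. This is the form that produces good compactifications.

For morphisms, the role of snc pairs is played by the semistable morphisms of \cite{AK}. A log smooth morphism $(X,Z)\to(B,W)$ of regular schemes with normal crossings divisors is {\em semistable} if, \'etale locally, the branches of $W$ pull back to sums of branches of $Z$, with no branch of $Z$ occurring twice. It is {\em strictly semistable} if, in addition, $Z$ and $W$ are snc. By \cite{ALT}, every dominant morphism of finite type between integral quasi-excellent (qe) schemes of characteristic zero becomes semistable after a stack-theoretic modification of the base and a projective modification of the source. The relative analogue of strong resolution is therefore the following.

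\begin{ques}\label{ques}
Assume that $f\colon X\to B$ is already strictly semistable over an open $U\subseteq B$. Does it have a semistable reduction which changes nothing over $U$?
\end{ques}

\subsection{Previous works}
By \cite[Theorem~4.7]{ALT}, the answer is positive when $f$ is smooth over $U$ and $W\cap U=\emptyset$. Once degenerate fibers are allowed over $U$, both halves of the known proof modify $U$.

The first half makes $f$ log smooth. Abramovich, Temkin and W{\l}odarczyk \cite{ATW} achieve this by a base change which restricts over $U$ to a possibly non-trivial log blow up. They point out in \cite[Remark~1.2.7(iv)]{ATW} that one would like to avoid it; see also \cite{Tem23}. The same log blow up appears in their compactification theorem \cite[Theorem~1.2.21]{ATW}.

The second half is combinatorial. It was carried out in \cite{KKMS} over a one-dimensional base, in \cite{Karu} for relative dimension at most three, and in \cite[Theorem~2.7]{ALT} in general, building on \cite{HPPS} and \cite{ALPT}. The construction of \cite{ALT} dilates and subdivides every cone of the base, and nothing is asserted about the resulting indices. Much more is known about the index over a one-dimensional base: Liu \cite{Liu} showed that all large dilations of a lattice polytope have unimodular triangulations.

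\subsection{Main results}
Our main result is Theorem~\ref{mainth}. It resolves a map of conical complexes without changing it over a given subcomplex where it is semistable. The base is altered by a projective subdivision, followed by roots along the rays outside of that subcomplex. Their order is a power of any prescribed $\ell\ge2$ divisible by the primes occurring in the multiplicities of the map, and these primes cannot be avoided. It follows that every partial resolution extends (Corollary~\ref{extcor}), and that a resolution preserving the subcomplex can be chosen quasi-locally (Corollary~\ref{qlcor}). The main theorem of \cite{ALT} is the case of the empty subcomplex in the latter.

In Section~\ref{geomsec} we also remove the log blow up from the first half of the proof. This answers Question~\ref{ques} positively for qe schemes of characteristic zero (Theorem~\ref{mainapp}) and gives semistable compactifications (Corollary~\ref{compcor}). In positive and mixed characteristic we only treat morphisms which are already log smooth (Theorem~\ref{logth}). Section~\ref{sharpsec} disproves three natural strengthenings.

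The proof of Theorem~\ref{mainth} does not invoke the subdivision theorems of \cite{KKMS} or \cite{ALT}, but it borrows ideas from them. Box points are due to Waterman \cite{KKMS}, staircase triangulations are used in \cite{KKMS,HPPS,ALT}, and inserting box points into thin slabs comes from \cite[\S3.5]{ALT}. The additional ingredient, in the spirit of de Jong's fibrations by curves \cite{dJ}, is to factor the subdivided map through a family of intervals.

\section{Conical complexes}

\subsection{Terminology}
We use finite rational conical complexes $\{(\sigma,N_\sigma)\}$, their maps and their fiber products as in \cite[\S2.1]{ALT}. The {\em carrier} of a point or a cone mapping to $X$ is the smallest cone of $X$ containing its image. A {\em generator} is the primitive lattice point of a ray. On a simplicial complex each generator has a {\em coordinate}: the function, linear on cones, which is $1$ at this generator and $0$ at all the others.

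A map $f\colon X\to B$ is {\em weakly semistable} if $B$ is regular and $f$ maps cones onto cones and lattices onto lattices. It is {\em semistable} if $X$ is regular too. For $B$ regular and $X$ simplicial, weak semistability just means that each generator goes to a generator or to $0$. An {\em alteration} is a subdivision followed by a passage to sublattices of finite index. A {\em resolution} of $f$ consists of a projective alteration $B'\to B$ and a projective subdivision $X'\to X\times_BB'$ such that $X'\to B'$ is semistable.

The following facts are standard, see \cite{KKMS,AK}.
\begin{itemize}
\item[(S1)] Projective subdivisions are stable under composition and base change.
\item[(S2)] Star subdivisions are projective. {\em Pulling}, that is, star subdividing at all generators in some order, gives a simplicial complex with the same rays and does not change simplicial cones.
\item[(S3)] A sequence of star subdivisions makes any complex regular without changing its regular cones.
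\end{itemize}

\subsubsection{Relative notions}
Fix a possibly empty subcomplex $B_0\subseteq B$ and put $X_0=f^{-1}(B_0)$. A construction is {\em trivial over $B_0$} if it changes neither the cones nor the lattices of $B_0$ and $X_0$. Rays of $B_0$ are {\em old}, and the other rays of the base are {\em new}. We call $B_0$ {\em full} if its intersection with each cone is a face or is empty. This persists under subdivisions trivial over $B_0$.

Let $b_\tau$ be the sum of the generators of $\tau$. The {\em relative barycentric subdivision} $B^b$ is obtained by star subdividing at $b_\tau$ for all non-zero $\tau\notin B_0$, in order of decreasing dimension. Its cones are spanned by $\alpha,b_{\tau_1},\dots,b_{\tau_r}$, where $\alpha\subsetneq\tau_1\subsetneq\dots\subsetneq\tau_r$ and $\alpha$ is zero or lies in $B_0$. In particular, $B_0$ is full in $B^b$. If $B$ is regular, then so is $B^b$.

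For a regular $B$ and $c\ge1$, let $B[c]$ be the complex with the same cones, whose lattices are spanned by the old generators and by $c$ times the new ones.

\subsection{Statement of the main result}

\begin{defin}
The {\em multiplicity} of $f\colon X\to B$ at a cone $\sigma$ with carrier $\tau$ is the order of the torsion subgroup of $N_\tau/f(N_\sigma)$.
\end{defin}

\begin{theor}\label{mainth}
Let $f\colon X\to B$ be a map of conical complexes which is semistable over a subcomplex $B_0$. Let $\ell\ge2$ be an integer such that all multiplicities of $f$ divide a power of $\ell$. Then there exist a projective regular subdivision $B_1\to B$, a power $c$ of $\ell$, and a projective subdivision $X'\to X\times_BB_1[c]$, all trivial over $B_0$, such that $X'\to B_1[c]$ is semistable.
\end{theor}

For a weakly semistable $f$ every $\ell\ge2$ is allowed. In general the condition on $\ell$ is necessary. Indeed, a cone of $X'$ of full dimension in $\sigma$ maps its lattice onto a lattice of $B_1[c]$, so $c$ kills the torsion of $N_\tau/f(N_\sigma)$.

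\begin{cor}\label{extcor}
Let $f\colon X\to B$ be any map and $B_0$ any subcomplex. Every resolution $X_0'\to B_0'$ of $X_0\to B_0$ is the restriction of a resolution of $f$.
\end{cor}
\begin{proof}
A projective subdivision of a subcomplex extends to the whole complex: extend its convex function by zero to the remaining rays and take the convex envelope on each cone. Extend in this way the subdivision underlying $B_0'$, and pull. Span the lattices by the generators of $B'_0$ and the primitive points of the other rays. This gives a projective alteration $B''\to B$ extending $B_0'$. Now extend $X_0'$ to a projective subdivision of $X\times_BB''$ and apply Theorem~\ref{mainth}.
\end{proof}

For example, if $f^{-1}(0)=0$, then along each ray of $B$ one can use the least index for which the restriction of $f$ over that ray alone can be resolved.

A {\em marked map} consists of $f$ and $B_0$ as in the theorem, together with a labelling of the rays of $B_0$ and $X_0$ by positive integers which is injective on each cone.

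\begin{cor}\label{qlcor}
One can assign to each marked map a resolution, trivial over $B_0$, in a quasi-local way. That is, the assignment commutes with pullback along compatible pairs of surjective local isomorphisms $Y\to X$, $C\to B$, where $Y\to C$ has the induced marking.
\end{cor}
\begin{proof}
Replace $B$ by $B^b$, and $X$ by the barycentric subdivision of $X\times_BB^b$ relative to $X_0$. Label the barycenter of a $k$-dimensional cone by $-k$. The labels are now injective on all cones.

Identify two cones of $B$ if they are isomorphic compatibly with the labels and with $B_0$. Identify two cones of $X$ if their maps to their carriers are isomorphic in the same sense. Such isomorphisms are unique, and distinct faces of a cone are never identified. Hence we obtain a map of conical complexes $\bar f\colon\bar X\to\bar B$ which is semistable over the image of $B_0$. It has no non-trivial automorphisms preserving the labels and this image, and a pair as in the statement induces an isomorphism of these quotients. Choose a resolution from Theorem~\ref{mainth} for each isomorphism class of $\bar f$, and pull it back along the local isomorphisms $X\to\bar X$ and $B\to\bar B$.
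\end{proof}

\subsection{Some reductions}

\subsubsection{Base change of semistable maps}
The next lemma is essentially \cite[Lemma~3.7]{ALT}. We include a proof, since its cells will be used again.

\begin{lem}\label{bclem}
Let $Y\to C$ be semistable and let $C'\to C$ be any map with $C'$ regular. Then $Y\times_CC'$ has a projective subdivision which is semistable over $C'$. It is trivial over each cone of $C'$ that maps isomorphically onto a cone of $C$.
\end{lem}
\begin{proof}
Let $x_i$, $t_j$ and $w_k$ be the coordinates of $Y$, $C$ and $C'$, with the indices $i$ totally ordered. Then $t_j=\sum_{i\in I_j}x_i$ for disjoint sets $I_j$. For $i\in I_j$ put
\begin{equation}\label{eqS}
S_i=\sum_{i'\in I_j,\ i'\le i}x_{i'}.
\end{equation}
On $C'$ write $t_j$ as an ordered sum of coordinates $w_k$, with repetitions, and let $\theta_{jq}$ be the partial sums. Cut $Y\times_CC'$ along all hyperplanes $S_i=\theta_{jq}$ with $i\in I_j$. This is a projective subdivision.

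A cell is specified by merging, for each $j$, the increasing sequences $(S_i)$ and $(\theta_{jq})$ in $[0,t_j]$. Call the differences of consecutive terms of the merged sequence {\em gaps}. The cell is given by non-negativity of the gaps, of the $w_k$, and of the $x_i$ with $i\notin\bigcup I_j$. The only relations say that the gaps between two consecutive $\theta_{jq}$ add up to the corresponding $w_k$. Hence all these integral functions take only the values $0$ and $1$ on generators, and each generator maps to a generator of $C'$ or to $0$.

Now pull. The first generator $y$ of a cell to be pulled splits it into cones $F+\bfR_{\ge0}y$, where $F$ is a facet. One of the above functions vanishes on $F$ and equals $1$ at $y$, so the lattice of this cone is $N_F\oplus\bfZ y$. Later steps only subdivide $F$, so the result is regular by induction on the dimension. Over a cone as in the last claim there are no cuts and all cones are simplicial.
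\end{proof}

\subsubsection{Admissible transforms}
Fix $B_0$ and $\ell$. An {\em admissible transform} $X'\to B'$ of $f$ consists of a projective alteration $B'\to B$ whose indices divide a power of $\ell$, and a projective subdivision $X'\to X\times_BB'$, both trivial over $B_0$. Admissible transforms can be composed.

To prove Theorem~\ref{mainth} it suffices to find a semistable admissible transform. Indeed, let $B_1$ be obtained by applying (S3) to the subdivision of $B$ underlying $B'$. For a large power $c$ of $\ell$ there is a map $B_1[c]\to B'$, and Lemma~\ref{bclem} applies.

\subsubsection{Preparation}
We call $f$ {\em prepared} if it is weakly semistable, $X$ is simplicial, $X_0$ is regular, and $B_0$ is full and contains the zero cones. Let us reduce to this case.

For $\sigma\in X$, give height $1$ to the generators of $B$ and height $0$ to the images of the generators of $\sigma$. On each cone of $B$ let $\psi_\sigma(b)$ be the least total height of an expression of $b$ as a non-negative combination of those of these points that lie in the cone. This function is convex on cones, and its zero set in the carrier of $\sigma$ is $f(\sigma)$. It is linear on cones of $B_0$, because the non-zero points of height $0$ there are generators. Subdivide $B$ by $\sum_\sigma\psi_\sigma$, pass to the relative barycentric subdivision, and apply (S3). We get a regular $B_1$ in which $B_0$ is full and each $f(\sigma)$ is a union of cones.

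Each cone of $X\times_BB_1$ has the form $\sigma\cap f^{-1}(\beta)$, where the relative interior of $\beta$ meets that of $f(\sigma)$. It maps onto $\beta$, and it spans the preimage of the span of $\beta$ in $N_\sigma\otimes\bfR$. Let $c$ be a power of $\ell$ divisible by all multiplicities. If $\beta$ is a new ray with generator $v$, then $cv\in f(N_\sigma)$. So generators of $X\times_BB_1[c]$ map to generators or to $0$. Pull this complex, and apply to it the star subdivisions that resolve the preimage of the zero cones. After adding the zero cones to $B_0$ we have a prepared map.

\section{Proof of the main theorem}

\subsection{Overview of the proof}
Assume that $f$ is prepared. For $\sigma\in X$ let $L_\sigma$ be the lattice spanned by the generators, and put $G_\sigma=N_\sigma/L_\sigma$. The order of $G_\sigma$ is the {\em index} of $\sigma$, and the group of any face embeds into $G_\sigma$. A {\em box point} is a non-zero lattice point of $X$ whose coordinates are all less than $1$. The box points in $\sigma$ correspond bijectively to the non-zero elements of $G_\sigma$. A set of box points is {\em independent} if no cone contains two of them.

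\begin{prop}\label{step}
Let $f$ be prepared and let $\calM$ be an independent set of box points. There exist a prepared admissible transform $X'\to B'$ and a function $z\ge0$ on $X'$, linear on cones, such that the following holds for each $\sigma'\in X'$ with carrier $\sigma\in X$.
\begin{itemize}
\item[(i)] If $z$ vanishes on $\sigma'$, then $N_{\sigma'}\to N_\sigma$ induces an embedding $G_{\sigma'}\into G_\sigma$.
\item[(ii)] If $\sigma$ misses $\calM$, then $z$ vanishes on $\sigma'$.
\item[(iii)] If $\sigma$ meets $\calM$, then $|G_{\sigma'}|<|G_\sigma|$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{mainth}]
Let $h$ be the maximal index. If $h=1$, then $f$ is semistable. Otherwise choose independent sets $\calM_1,\dots,\calM_r$, for instance singletons, whose union meets every cone of index $h$. We use lexicographic induction on $(h,r)$.

Apply the proposition to $\calM_1$. All indices of $X'$ are at most $h$. For $k\ge2$ let $\calM'_k$ be the set of box points $m'$ of $X'$ such that $z(m')=0$ and the fractional part of $m'$, taken in the coordinates of $X$, belongs to $\calM_k$.

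The set $\calM'_k$ is independent. Indeed, two of its points in one cone lie in the face $z=0$. Their fractional parts lie in the carrier of this face and hence coincide. So the points coincide by (i).

If $\sigma'$ has index $h$, then its carrier $\sigma$ misses $\calM_1$ and $G_{\sigma'}=G_\sigma$. Thus $\sigma$ meets some $\calM_k$ with $k\ge2$, and $\sigma'$ meets $\calM'_k$. Therefore either $h$ drops, or $h$ is unchanged and $r$ drops.
\end{proof}

Here is the idea behind the proposition. The star subdivision at a box point $m$ lowers indices, but destroys weak semistability. However, if we shrink its lattices to make it regular, then it is semistable over a larger base, obtained by adjoining the coordinate $z$ of $m$ to the coordinates $t_j$ of $B$. This larger base is the family of intervals $0\le z\le\min_jt_j/t_j(m)$ over $B$. Once the length is integral, two applications of Lemma~\ref{bclem} restore weak semistability without raising indices. To avoid roots of orders $t_j(m)$, we first cut off thin slabs, in which $z$ is bounded by the thickness instead.

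\subsection{Splitting the coordinates of the base}
We may assume that $\calM\neq\emptyset$. Let $e_j$ and $t_j$ be the generators and coordinates of $B$, and let $y_i$ and $x_i$ be those of $X$, with the indices $i$ totally ordered. Then $t_j=\sum_{i\in I_j}x_i$ for disjoint sets $I_j$, and we define $S_i$ by \eqref{eqS}.

Put $K=(\dim X)!$, and let $a_j=K^2$ if $e_j$ is old and $a_j=K$ if it is new. Choose a power $c\ge K^2$ of $\ell$ and set $B_1=B^b[c]$. Let $w_\tau$ be the coordinate of the generator $cb_\tau$ of $B_1$. Let $r_j$ be the coordinate of $e_j$ on $B_1$ if $e_j$ is old, and let $r_j=0$ otherwise. Then $t_j=r_j+c\sum_{\tau\ni e_j}w_\tau$.

Let $T$ be the set of triples $\nu=(\tau,j,q)$ with $\tau\notin B_0$, $e_j\in\tau$ and $1\le q\le c-a_j$. We write $\tau=\tau(\nu)$ and $j=j(\nu)$. Order $T$ totally so that cones $\tau(\nu)$ of larger dimension come first. Introduce new variables $t_\nu$ and put
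\[
u_j=t_j-\sum_{j(\nu)=j}t_\nu,\qquad \theta_\nu=\sum_{\mu\le\nu,\ j(\mu)=j(\nu)}t_\mu.
\]
Let $\tB\subseteq B\times\bfR_{\ge0}^T$ be given by the inequalities $u_j\ge0$. It is a regular complex with coordinates $u_j,t_\nu$. We write $\widetilde\tau$ for the preimage of $\tau\in B$. The rule $t_\nu=w_{\tau(\nu)}$ defines a map $s\colon B_1\to\tB$ over $B$, since on $B_1$
\begin{equation}\label{equ}
u_j=r_j+a_j\sum_{\tau\ni e_j}w_\tau\ge0.
\end{equation}
Let $\tf\colon\tX\to\tB$ be the base change of $f$. Its points are pairs $(x,(t_\nu))$.

For $m\in\calM$ let $J=J(m)$ be the set of $j$ with $t_j(m)>0$. These values are integers smaller than $\dim X$. Since $X_0$ is regular and $B_0$ is full, $J$ contains an index of a new ray. Call $\nu\in T$ {\em relevant} for $m$ if $j(\nu)\in J$. For such $\nu$ let $m^\nu\in\tX$ be the lift of $m$ with $t_\nu=1$ and all other $t_\mu$ equal to zero. Let $m^\infty$ be the lift with all $t_\mu$ equal to zero, and regard $\infty$ as larger than all elements of $T$. These lattice points of $\tX$ will be called {\em special}.

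For a special point $p$ define a function $g_p$ on $\tB$ by
\[
g_p(b)=\max\{z: b-z\tf(p)\in\widetilde\tau\}\qquad(b\in\widetilde\tau)
\]
if $\tf(p)\in\widetilde\tau$, and by $g_p=0$ on the other cones $\widetilde\tau$. These formulas agree on common faces.

\begin{lem}\label{intlem}
On each cone of $B_1$ the function $g_p\circ s$ is a minimum of integral linear functions. It vanishes on $B_0$.
\end{lem}
\begin{proof}
Let $p=m^\nu$ and consider a cone of $B_1$ meeting $B_0$ in the face $\alpha$. If its carrier in $B$ does not contain $f(m)$, the function is zero. This covers the cones of $B_0$.

Otherwise $g_p$ is the minimum of the terms $u_j/u_j(p)$ with $u_j(p)>0$ and, if $\nu\ne\infty$, of the term $t_\nu$. Each such $u_j(p)$ divides $K$. So by \eqref{equ} only the terms with $e_j\in\alpha$ can fail to be integral. These terms are at least $Kw$, where $w=\sum_\tau w_\tau$.

Take $j'\in J$ with $e_{j'}$ new, so that $u_{j'}\le Kw$. If $u_{j'}(p)>0$, then the term with index $j'$ is at most $Kw$. If not, then $\nu\ne\infty$ and $t_\nu\le w$. In both cases the terms with $e_j\in\alpha$ can be omitted.
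\end{proof}

\subsection{Slabs and box points}
Consider the cuts of $\tX$ along $S_i=\theta_\nu$, where $\nu\in T$ and $i\in I_{j(\nu)}$. We make them in the lexicographic order of the pairs $(\nu,i)$. The subdivision defined by the cuts made up to a given moment is the current {\em cut complex}.

For a cone $\kappa\subseteq\tX$ with carrier $\sigma\in X$, let $L^0_\kappa\subseteq N_\kappa$ be the sublattice on which all $x_i$ are integers. Thus $N_\kappa/L^0_\kappa\into G_\sigma$. The final cut complex is described as in Lemma~\ref{bclem}, and this time the gaps are independent, because each coordinate of $\tB$ occurs only once. So its cones $\kappa$ are simplicial, their generators form a basis of $L^0_\kappa$, and each generator maps to a generator of $\tB$ or to $0$.

Fix $m\in\calM$. For $j\in J$ let $i_j$ be the first $i\in I_j$ with $x_i(m)>0$. For a relevant $\nu$ put $h_\nu=S_{i_{j(\nu)}}-\theta_\nu$. The {\em time} of $m^\nu$ is the moment just after the cut $(\nu,i_{j(\nu)})$, and the time of $m^\infty$ is the moment after all cuts. Let $\St(p)$ be the open star of a special point $p$ in the cut complex at its time.

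The {\em principal functions} of $p=m^\nu$ are
\[
x_i\ \ (x_i(m)>0),\qquad h_\mu\ \ (\mu<\nu\text{ relevant}),\qquad -h_\nu\ \ (\text{if }\nu\ne\infty).
\]
The value of each of them at $p$ has the form $x_i(m)$ or $1-x_i(m)$, and lies strictly between $0$ and $1$.

\begin{lem}\label{starlem}
A point $\xi\in\tX$ lies in $\St(p)$, where $p=m^\nu$, if and only if its carrier in $X$ contains $m$, the principal functions are positive at $\xi$, and $u_j(\xi)>0$ whenever $u_j(p)>0$. The sets $\St(p)$ are pairwise disjoint.
\end{lem}
\begin{proof}
Over a cone containing $m$, the cut complex is defined by the signs of $x_i$, $t_\mu$, $u_j$ and of the functions $S_i-\theta_\mu$ used so far. So $\xi\in\St(p)$ if and only if each of these functions which is non-zero at $p$ has the same sign at $\xi$. Apart from the principal functions and the $u_j$, the functions non-zero at $p$ are the following.
\begin{itemize}
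\item $S_i-\theta_\mu$, where $\mu<\nu$ is relevant and $i>i_{j(\mu)}$. It is at least $h_\mu$.
\item $\theta_\nu-S_i$, where $i<i_{j(\nu)}$. It is at least $-h_\nu$.
\item $t_\nu$. It equals $h_\mu-h_\nu$, where $\mu$ is the last index before $\nu$ with $j(\mu)=j(\nu)$. If there is no such $\mu$, it is at least $x_{i_{j(\nu)}}-h_\nu$.
\end{itemize}
All of them are positive wherever the principal functions are. This proves the first claim.

Stars belonging to different $m$ are disjoint because $\calM$ is independent. For a fixed $m$ and $\nu<\nu'$, the function $h_\nu$ is negative on $\St(m^\nu)$ and positive on $\St(m^{\nu'})$.
\end{proof}

We now construct a triangulation $Y$ of $\tX$ by running through the cuts and star subdividing at each special point at its time. Throughout the process there are cones of two kinds. The {\em ordinary} cones are the cones of the current cut complex which miss $\St(p)$ for all $p$ inserted so far. The {\em special} cones have the form $F+\bfR_{\ge0}p$, where $F$ is ordinary and $p$ is not in its span. Their relative interiors fill $\St(p)$.

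A cut is applied to the ordinary cones and extended to the special ones by coning. This is projective: use the function $|S_i-\theta_\nu|$ on the ordinary cones, and extend it to $F+\bfR_{\ge0}p$ by projecting along $p$. When the time of $p$ comes, its neighborhood $\St(p)$ misses all earlier stars by Lemma~\ref{starlem}. So the cones containing $p$ are ordinary and are those of the cut complex, and the star subdivision at $p$ preserves the above description. The final result $Y$ is a projective simplicial subdivision of $\tX$.

Put $\Lambda_\kappa=L^0_\kappa$ for an ordinary $\kappa\in Y$, and $\Lambda_\kappa=L^0_F\oplus\bfZ p$ for $\kappa=F+\bfR_{\ge0}p$. Then $\calY=\{(\kappa,\Lambda_\kappa)\}$ is a regular complex. Let $z$ be the sum of the coordinates of its special generators.

\subsection{A family of intervals}
For each special point $p$ put
\[
C_p=\{(b,z)\in\tB\times\bfR: 0\le z\le g_p(b)\}.
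\]
Over a cone $\widetilde\tau$ containing $\tf(p)$ this is the regular cone spanned by $\widetilde\tau$ and $(\tf(p),1)$. Glue the $C_p$ along their common floor $z=0$ to a regular complex $C$. The pair $(\tf,z)$ defines a map $\calY\to C$, which sends the cones through $p$ into $C_p$. It takes generators to generators or to $0$, so it is semistable.

Subdivide $B_1$ by the function $-\sum_pg_p\circ s$, and apply (S3). We obtain a regular projective subdivision $B'$ of $B_1$, trivial over $B_0$. By Lemma~\ref{intlem}, each $g_p$ is linear and integral on the cones of $B'$. Therefore $C_p\times_{\tB}B'$ is the base change of the semistable map
\[
\bfR_{\ge0}^2\to\bfR_{\ge0},\qquad(z,z')\mapsto z+z'
\]
along $g_p$. By Lemma~\ref{bclem} it has a projective subdivision which is semistable over $B'$. Such a subdivision cannot divide the floor. Subtracting a function pulled back from $B'$, we may assume that its convex function vanishes there. So these subdivisions glue to a projective subdivision $C'$ of $C\times_{\tB}B'$, semistable over $B'$.

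Apply Lemma~\ref{bclem} again, now to $\calY\to C$ and $C'\to C$. We obtain a projective subdivision $\calX'$ of $\calY\times_CC'$ which is semistable over $C'$, and hence over $B'$. If lattices are ignored, then
\[
\calX'\longrightarrow\calY\times_CC'\longrightarrow\calY\times_{\tB}B'\longrightarrow\tX\times_{\tB}B'=X\times_BB'
\]
are projective subdivisions. Let $X'$ be the complex with the cones of $\calX'$ and the lattices of $X\times_BB'$.

Over $B_0$ all $t_\nu$ vanish and there are no box points. So there are no cuts or special cones there, and both applications of Lemma~\ref{bclem} are trivial. Thus $X'\to B'$ is an admissible transform. A generator of $\calX'$ either lies in $X_0$ or maps to a generator of $B'$, so it remains primitive in $X'$. Hence $X'\to B'$ is prepared, and the lattices of $\calX'$ are the $L_{\sigma'}$. In other words, if $\sigma'\in X'$ has carrier $\kappa$ in $Y$, then $L_{\sigma'}$ is the preimage of $\Lambda_\kappa$, and
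\begin{equation}\label{eqG}
G_{\sigma'}\into N_\kappa/\Lambda_\kappa.
\end{equation}

\subsection{Proof of Proposition~\ref{step}}
Let $\sigma'\in X'$ have carriers $\kappa\in Y$ and $\sigma\in X$. The function $z$ vanishes on $\sigma'$ exactly when $\kappa$ is ordinary, so (i) follows from \eqref{eqG}. If $\kappa$ is special, then $\sigma$ meets $\calM$, which gives (ii). We prove (iii) in two steps.

\medskip
\emph{Step 1: Special carriers.} Assume that $\kappa=F+\bfR_{\ge0}p$ with $p=m^\nu$. We claim that some principal function of $p$ vanishes on $F$.

Take an interior point of $\sigma'$, lying over $b\in B_1$. Its image is $\eta=\xi+zp$, with $z>0$ and $\xi$ interior in $F$. At the time of $p$, the cone $F$ and the point $p$ lie in one cone of the cut complex, so the principal functions are non-negative on $F$. Suppose that they are all positive at $\xi$. Since $\xi\notin\St(p)$, Lemma~\ref{starlem} gives $j\in J$ with $u_j(\xi)=0$. At $\xi$ we then have
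\[
\sum_{j(\mu)=j}t_\mu=t_j\ge S_{i_j}>\sum_{j(\mu)=j,\ \mu<\nu}t_\mu.
\]
So $t_\mu(\xi)>0$ for some $\mu\ge\nu$ with $j(\mu)=j$. In particular, $\nu\ne\infty$.

Both $t_\mu$ and $t_\nu$ are positive at $\eta$, so $w_{\tau(\mu)}$ and $w_{\tau(\nu)}$ are positive at $b$. Hence $\tau(\mu)$ and $\tau(\nu)$ are nested, and the order of $T$ forces $e_j\in\tau(\mu)\subseteq\tau(\nu)$. By \eqref{equ} we get $u_j(\eta)\ge Kt_\nu(\eta)\ge Kz$. But $u_j(\eta)=zu_j(p)<Kz$. This contradiction proves the claim.

Let $\phi$ be a principal function vanishing on $F$, and write $L^0_\kappa=L^0_F\oplus\bfZ q$. Then $\phi(q)$ is a non-zero integer, while $0<\phi(p)<1$. Comparing covolumes we obtain
\[
|G_{\sigma'}|\le[N_\kappa:\Lambda_\kappa]=\frac{\phi(p)}{|\phi(q)|}\,[N_\kappa:L^0_\kappa]<|G_\sigma|.
\]

\emph{Step 2: The general case.} Assume that $\sigma$ contains $m\in\calM$, and let $(x,b)$ be an interior point of $\sigma'$. Then $x$ is interior in $\sigma$. For $j\in J$ we therefore have $t_j(b)>0$, and so $u_j(b)>0$ by \eqref{equ}. Since $t_j(m)$ is an integer, $i_j$ is not the last index of $I_j$ occurring in $\sigma$. Hence $S_{i_j}$ is non-constant on the fiber of $\sigma$ over $b$.

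An arbitrarily small move of $x$ in this fiber thus makes $h_\nu$ non-zero for all relevant $\nu$. Let $\nu$ be the first one with $h_\nu<0$, or $\infty$ if there is none. By Lemma~\ref{starlem} the moved point lies in $\St(m^\nu)$. So $\sigma'$ is a face of a cone of $X'$ whose carrier in $Y$ is special and whose carrier in $X$ is $\sigma$. Step 1 applies to that cone. \qed

\section{Semistable reduction of schemes}\label{geomsec}

All schemes are noetherian, and fiber products of log schemes are taken in the fs category. The superscript $\pr$ denotes the proper transform.

\subsection{Log smooth morphisms}
A log regular scheme with a Zariski log structure has a fan \cite{Kato}, that is, a conical complex. Projective subdivisions lift to log blow ups, and $B_1[c]\to B_1$ lifts to the $c$-th root stack along the divisors of the new rays; see \cite[\S4.1]{ALT}.

\begin{theor}\label{logth}
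Let $f\colon X\to B$ be a log smooth morphism of log regular schemes with Zariski log structures, which is semistable over an open $U\subseteq B$. Let $\ell\ge2$ be invertible on $B$, and assume that the multiplicities of the map of fans divide a power of $\ell$; this is automatic if $f$ is saturated. Then there exist a log blow up $B_1\to B$, a root stack $B'\to B_1$ whose order is a power of $\ell$, and a log blow up $X'\to X\times_BB'$, all isomorphisms over $U$, such that $X'\to B'$ is strictly semistable.
\end{theor}
\begin{proof}
Let $B_0$ consist of the cones whose strata meet $U$. By log smoothness each stratum of $X$ dominates a stratum of $B$, so the map of fans is semistable over $B_0$. Lift the resolution of Theorem~\ref{mainth}. Log smoothness is preserved by base changes and log blow ups.
\end{proof}

In particular, over a field of any characteristic, a tame Deligne--Mumford base suffices to pass from a weakly semistable family to a semistable one.

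\subsection{Arbitrary morphisms in characteristic zero}

\begin{theor}\label{mainapp}
Let $f\colon X\to B$ be a dominant morphism of finite type between integral qe schemes of characteristic zero, and let $Z\subsetneq X$ and $W\subsetneq B$ be closed. Assume that $(X_U,Z_U)\to(U,W_U)$ is strictly semistable for a dense open $U\subseteq B$. Then there exist a projective modification $B_1\to B$, a root stack $B'\to B_1$, a projective modification $X'\to(X\times_BB')^\pr$, and divisors $Z'$, $W'$ containing the preimages of $Z$, $W$, such that
\begin{itemize}
\item[(i)] $(X',Z')\to(B',W')$ is strictly semistable;
\item[(ii)] its restriction over $U$ is $(X_U,Z_U)\to(U,W_U)$.
\end{itemize}
\end{theor}

Applying this to a Nagata compactification gives the following.

\begin{cor}\label{compcor}
Over a field of characteristic zero, every proper strictly semistable morphism of varieties is the restriction, over a dense open of the base, of a representable strictly semistable morphism of smooth proper Deligne--Mumford stacks.
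\end{cor}

\subsubsection{Two known results}
First, a pair consisting of an integral qe scheme of characteristic zero and a proper closed subset can be made snc by a blow up whose center misses the snc locus. See \cite{Szabo} for varieties and \cite[\S1.1]{Tem18} in general. Second, we use the following special case of \cite[Theorems~1.2.12 and 1.2.14]{ATW}.

\begin{theor}[Abramovich--Temkin--W{\l}odarczyk]\label{atwth}
Let $g\colon D\to S$ be a dominant morphism of finite type between integral log regular qe log schemes of characteristic zero. Let $V\subseteq S$ be an open on which the log structure is trivial and over which $g$ is log smooth. Then there exist a blow up $S_2\to S$ with log regular source, whose center misses $V$ and which is an isomorphism of log schemes over $V$, and a blow up $D_2\to(D\times_SS_2)^\pr$, trivial over the log smooth locus of $g$, such that $D_2\to S_2$ is log smooth.
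\end{theor}

\subsubsection{Models}
By the first result we may assume that $(X,Z)$ and $(B,W)$ are snc, that $f^{-1}(W)\subseteq Z$, and that $B\setminus U$ is a union of components of $W$. Let $\pi$ denote its local equation. Components of $W$ and $Z$ not contained in $V(\pi)$ are {\em old}. An {\em old stratum} is a connected component of an intersection of old components, the whole scheme included. We provide it with the snc divisor cut out by the remaining components.

A {\em model} of an old stratum $Y$ is a normal modification $p\colon Y'\to Y$ which is an isomorphism over $U$ and has a $p$-ample Cartier divisor $-A$ supported on $V(\pi)$. We provide it with the preimage of the divisor of $Y$ and the associated log structure. After replacing $A$ by a multiple and adding a multiple of ${\rm div}(\pi)$, the map $p$ is the blow up of the ideal $p_*\calO(-A)$. We will use the following fact.

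\begin{itemize}
\item[(R)] If a model is log regular on an open $Y^\circ$, then it is dominated by an snc model, by a map which is log \'etale over $Y^\circ$ and is an isomorphism over the snc locus.
\end{itemize}
To see this, apply over $Y^\circ$ the barycentric subdivision relative to the snc locus, and then (S3). Extend the centers by taking closures, and finish with the first result above.

\begin{lem}\label{tubelem}
Let $Y$ be $X$ or $B$, and let $D\subseteq Y$ be an old stratum. Let $Y_1$ be a model of $Y$, let $D_1\subseteq Y_1$ be the closure of $D_U$, and let $D'$ be an snc model of $D$ dominating $D_1$. Let $Y_1^\circ\subseteq Y_1$ be a possibly empty log regular open, over which $D_1$ is normal and $D'\to D_1$ is log \'etale. Then there exists an snc model $Y'\to Y_1$, log \'etale over $Y_1^\circ$, in which the closure of $D_U$ is $D'$.
\end{lem}
\begin{proof}
As above, $p\colon D'\to D_1$ is the blow up of an ideal $p_*\calO(-A)$. This ideal, and hence its preimage in $\calO_{Y_1}$, is monomial on $Y_1^\circ$ and trivial over $U$. After the normalized blow up of the preimage we may assume that $D_1=D'$.

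Let $\calI$ be the ideal of $D'$ in $Y_1$, and let $x_1,\dots,x_r$ be the local equations on $Y$ of the components containing $D$. Near $D'$ we have $\pi^a\calI\subseteq(x_1,\dots,x_r)$ for some $a$. Blow up the pullback of the monomial ideal $\calI_D+(\pi^n)$, where $n$ is large. The closure of $D_U$ is still $D'$, and it lies in the chart obtained by adjoining $x_i'=x_i/\pi^n$. In this chart
\begin{equation}\label{eqI}
\calI\subseteq\pi^{n-a}(x_1',\dots,x_r').
\end{equation}
So the $r$ functions $x_i'$ cut out $D'$, which is regular of codimension $r$. Thus the blow up is regular along $D'$.

Locally, lift to $Y_1$ the equations $d_k$ of the components of $V(\pi)\cap D'$. Modulo $\calI$, the function $\pi$ is a unit times a monomial involving all the $d_k$. By \eqref{eqI}, this becomes an equality in the new chart near $D'$, with a different unit.

Next, let $t$ be the equation on $Y$ of another old component. Modulo $\calI$ it equals $t'\prod d_k^{b_k}$, where $t'$ restricts to a unit or to the equation of an old component on $D'$. If $n-a\ge\max b_k$, then \eqref{eqI} gives $t=t''\prod d_k^{b_k}$ with $t''\equiv t'$ modulo $(x_1',\dots,x'_r)$. So the divisor is snc along $D'$. It remains to normalize and apply (R).
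\end{proof}

\begin{prop}\label{torprop}
There exist snc models $X'$ of $X$ and $B'$ of $B$ such that $f$ induces a log smooth morphism $X'\to B'$.
\end{prop}
\begin{proof}
Let $X^\circ\supseteq X_U$ be the log smooth locus of $f$. Let $D$ be an old stratum of $X$ such that all old strata properly contained in $D$ lie in $X^\circ$. We will construct snc models such that $X'\to B'$ is log smooth above $X^\circ$ and along the closure of $D_U$. Passing to snc models does not change the finite set of old strata, so repeating this step we eventually treat $D=X$.

\medskip
\emph{Step 1: Restricting to the stratum.} By semistability over $U$, the stratum $D$ dominates an old stratum $S$ of $B$. Let $g\colon D\to S$ be the induced morphism of pairs. Let $x_i$ and $t_j$ be equations of the components containing $D$ and $S$, respectively. Locally, $\Omega^{\log}_{X/B}|_D$ is the quotient of $\Omega^{\log}_{D/S}\oplus\bigoplus_i\calO_D\,d\log x_i$ by the relations $d\log t_j=0$. Each $t_j$ contains some $x_i$ to the first power, and no $x_i$ occurs in two of them. Hence, locally,
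\[
\Omega^{\log}_{X/B}|_D\cong\Omega^{\log}_{D/S}\oplus\calO_D^{e},
\]
where $e$ is the difference of the generic relative dimensions of $f$ and $g$.

A dominant morphism of finite type between integral snc pairs of characteristic zero is log smooth exactly where the fiber of $\Omega^{\log}$ has the generic dimension $d$. Indeed, at such a point the source embeds locally into a log smooth, hence normal, scheme of relative dimension $d$, and so is a component of it. We conclude that the log smooth locus of $g$ is $D\cap X^\circ$.

\medskip
\emph{Step 2: Resolving $g$.} The closed set $\Sigma=D\setminus X^\circ$ lies in $V(\pi)$ and misses the old components of the divisor of $D$. Let $t$ be the equation of the old part of the divisor of $S$. Then $t$ divides $\pi^{n-1}$ near $\Sigma$ for some $n$. Let $S_1$ be the log blow up of $S$ along $(t,\pi^n)$, and let $S_1^\circ$ be the chart on which $\pi^n/t$ is regular. The zero set $E$ of $\pi^n/t$ is closed in $S_1$ and lies in $S_1^\circ$. The preimage of $\Sigma$ maps to $E$, so $D\times_SS_1\to S_1$ is log smooth over $S_1\setminus E$.

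The log structure of $S_1^\circ$ is trivial over $U$. Apply Theorem~\ref{atwth} over $S_1^\circ$, with $V$ the preimage of $U$, to obtain $D_2\to S_2$. Blow up the closure in $S_1$ of the center of $S_2\to S_1^\circ$, and resolve. This gives an snc model $S'$ of $S$.

The base change to $S'$ of $D_2$ over $S_1^\circ$ and that of $D$ over $S_1\setminus E$ agree on the overlap. They glue to a model of $D$ which is log smooth over $S'$ and equals $D\times_SS'$ over $D\cap X^\circ$. By (R) it has a log \'etale snc modification $D'$.

\medskip
\emph{Step 3: Extending from the strata.} By Lemma~\ref{tubelem} there is an snc model $B'$ of $B$ in which the closure of $S_U$ is $S'$. Let $X_1$ be the normalized proper transform of $X$ over $B'$. Its part $X_1^\circ$ over $X^\circ$ is the fs base change, so it is log smooth over $B'$.

The closure $D_1$ of $D_U$ in $X_1$ is finite over its closure in the scheme-theoretic product of $D$ and $S'$ over $S$. So the normal scheme $D'$ dominates $D_1$. In $X_1^\circ$ the scheme $D_1$ is the closure of a stratum of a Zariski log regular scheme. Hence it is normal there, and coincides with $D\times_SS'$.

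Lemma~\ref{tubelem} now gives an snc model $X'\to X_1$ which is log \'etale over $X_1^\circ$ and has $D'$ as a stratum. The morphism $X'\to B'$ is log smooth above $X^\circ$. By Step 1, applied to $X'\to B'$, it is also log smooth along $D'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainapp}]
Apply Proposition~\ref{torprop}, and then Theorem~\ref{logth} with a sufficiently divisible $\ell$.
\end{proof}

\section{Limits of the results}\label{sharpsec}

\subsection{Strictness and roots}
The first example is a relative version of the Whitney umbrella, which obstructs resolutions preserving non-strict normal crossings.

\begin{exam}
Theorem~\ref{mainapp} fails if ``strictly'' is deleted from both the hypothesis and the conclusion. Let $X=\Spec(\bfC[a,b,x,y])$ and $B=\Spec(\bfC[t,\pi])$, with
\[
t=x^2-ay^2,\qquad\pi=ab.
\]
Over $U=\{\pi\ne0\}$ this morphism is semistable for the divisors $V(t)$. Suppose that it has a semistable reduction $X'\to B'$ which is trivial over $U$.

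The normalized closure $D'$ of the double locus $\{x=y=0\}$ in $X'$ is regular. The two branches define an \'etale double cover of $D'$, given generically by $\sqrt a$. Over a chart $\pi=\varpi^c$ of the normalized proper transform of $V(t)\subset B$, the surface $D'$ is a resolution of $ab=\varpi^c$. It dominates the minimal resolution, so it contains a curve along which $a$ vanishes to order one. The cover ramifies along this curve, a contradiction.
\end{exam}

\begin{exam}
One cannot take $\ell=1$ in Theorem~\ref{mainth}, even if $f$ is weakly semistable and is semistable over all rays. Let $X=\bfR_{\ge0}^6$ with the lattice $\bfZ^6+\bfZ(\frac12,\dots,\frac12)$. Map it to $\bfR_{\ge0}^2$ by $t_1=x_1+\dots+x_4$ and $t_2=x_5+x_6$.

All lattice points of $X$ with $t_1\le1$ lie in $\bfZ^6$. So they generate neither the lattice of $X$ nor that of the preimage of the ray through $(1,1)$. The first fact forces a non-trivial regular subdivision of the base. Any such subdivision contains this ray, and the second fact forces a root along it.
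\end{exam}

\subsection{The subdivision of the base}
One might hope that, with enough roots, a subdivision of the base depending only on the dimensions would do. This fails already for surfaces over a surface.

Let $\varphi$ be the golden ratio. Embed $M=\bfZ[\varphi]$ into $\bfR^2$ by $a\mapsto(x,y)=(\bar a,a)$, where the bar is the Galois conjugation, and let $N$ be the dual lattice. For $n\ge1$ let $p_1,p_2\in N$ be primitive vectors annihilating $\varphi^n$ and $1$, respectively. Let $X_n$ be the cone with lattice $N\oplus\bfZ^2$ spanned by $(0,e_j)$ and $(p_j,e_j)$ for $j=1,2$. The projection $X_n\to\bfR_{\ge0}^2$ is weakly semistable, and the index of $X_n$ is the $n$-th Fibonacci number.

\begin{theor}
In every resolution of $X_n\to\bfR^2_{\ge0}$ the base has more than $n/5$ two-dimensional cones.
\end{theor}
\begin{proof}
Let $v_0,\dots,v_r$ be the generators of the base in order, with $v_0$ a multiple of $e_1$. Let $Q_k\subset N\otimes\bfR$ be the fiber over $v_k$. Resolutions are projective by definition, so the subdivision of the source is defined by a function $\Phi$, convex over each cone of the base. Let $H_k\subset\bfR^2$ be the corner locus of the concave function $\xi\mapsto\min_{Q_k}(\Phi-\xi)$. It is a finite graph which divides the plane into convex regions.

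The horizontal direction is irrational. So no edge of $H_k$ is horizontal, and the affine pieces of this function have distinct $x$-derivatives. Hence the horizontal slices of $H_k$ are finite, non-empty, and vary continuously. Define the {\em tilt} of an edge to be $|dx/dy|$. Then $H_0$ consists of lines of tilt $\varphi^{-2n}$, and $H_r$ consists of lines of tilt $1$.

\medskip
\emph{Step 1: Crossing edges have comparable tilts.} If $\xi\in H_k\cap H_{k+1}$, then the cells of $Q_k$ and $Q_{k+1}$ minimizing $\Phi-\xi$ have positive dimension. Together they span a cone of the resolution. This cone is regular, so both cells are edges and their vectors form a basis of $N$. Thus $\xi$ lies on a single edge of each graph, and the primitive directions $a,b$ of these edges form a basis of $M$.

We have $|\bar ab-a\bar b|=\sqrt5$ and $|a\bar a|,|b\bar b|\ge1$. So the tilts satisfy $|s-s'|\le\sqrt5/|ab|\le\sqrt{5ss'}$. Therefore they differ by a factor of at most $\varphi^4<7$.

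\medskip
\emph{Step 2: Profiles.} An {\em $\varepsilon$-profile} on $H_k$ is a continuous piecewise affine function $u\ge0$ on $\bfR^2$ with finitely many pieces, such that $u_x=\pm1$, $|u_y|\le\varepsilon$, and all local minima of the functions $u(\cdot,y)$ lie on $H_k$. We call these minima {\em valleys}. They exist at every height.

At a general height a valley lies on a crease of $u$ of tilt at most $\varepsilon$, and every valley is a limit of such valleys. So every valley lies on an edge of $H_k$ of tilt at most $\varepsilon$. By Step 1, edges of $H_{k+1}$ of tilt larger than $7\varepsilon$ contain no valleys.

We claim that
\[
u'(x,y)=\min\{4u(x',y)+|x-x'|:(x',y)\in H_{k+1}\}
\]
is a $109\varepsilon$-profile on $H_{k+1}$. Only the bound on $u'_y$ needs proof. Where the minimum is attained on an edge of tilt $s$, we have $|u'_y|\le4\varepsilon+5s$. So it suffices to show that the minimum is never attained at an interior point of an edge of tilt $s>21\varepsilon$.

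Suppose that it is, and move this point to the origin. By the triangle inequality,
\begin{equation}\label{eqmin}
4u(0,0)\le4u(x,0)+|x|\qquad\text{for all }(x,0)\in H_{k+1}.
\end{equation}
The origin is not a valley. After reflections in the axes we may assume that $u(\cdot,0)$ decreases to the right of it, and that the edge rises to the right. The closed region on the right meets the $x$-axis in an interval from $0$ to some $\rho\le\infty$. Over this interval its upper boundary is the graph of a concave function $\beta$ with $0\le\beta(x)\le x/s$.

By concavity $|\beta'|\le3/s$ for $x\le3\rho/4$, so this part of the graph contains no valleys. There the one-sided derivatives of $\gamma(x)=u(x,\beta(x))$ differ from the horizontal one-sided derivatives of $u$ by less than $1/7$. Hence $\gamma$ has no local minimum. It starts by decreasing, so $\gamma'\le-6/7$ throughout. Since $u\ge0$, the number $\rho$ is finite, and
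\[
u(\rho,0)\le\gamma(3\rho/4)+\frac{3\varepsilon\rho}{4s}+\frac\rho4\le u(0,0)+\Bigl(-\frac9{14}+\frac1{28}+\frac14\Bigr)\rho<u(0,0)-\frac\rho4.
\]
This contradicts \eqref{eqmin} and proves the claim.

\medskip
\emph{Step 3: Counting.} The horizontal distance to a line of $H_0$ is a $\varphi^{-2n}$-profile on $H_0$. By Step 2 there is a $109^r\varphi^{-2n}$-profile on $H_r$. All edges of $H_r$ have tilt $1$, so $109^r\ge\varphi^{2n}$. Since $109<\varphi^{10}$, we obtain $r>n/5$.
\end{proof}

\end{document}
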